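\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\Z}{\mathbb{Z}}

\title{\textbf{Bisections and new counterexamples to Steffen's conjectures on circular flows}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Steffen conjectured that a $(2t+1)$-regular graph has circular flow number at most $2+\frac2t$ if it is class~1 and, for $t\ge2$, even if it is merely a $(2t+1)$-graph. Both conjectures are known to fail for $t\in\{6,8,10\}$ and for $t\ge12$. By studying the bisection that a flow induces on a large clique, we disprove them for every $t\ge3$ other than $4$. This settles the cases $t=3,5,7,9,11$; the first counterexample is $7$-regular and has $50$ vertices. A second construction gives $(2t+1)$-edge-connected class~1 counterexamples for $t=5$ and all $t\ge7$. For these $t$, the least edge-connectivity that guarantees a circular $(2+\frac2t)$-flow is therefore exactly $2t+2$. In particular, we obtain a $17$-edge-connected graph with no circular $\frac94$-flow.
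\end{abstract}

\section{Introduction}

Graphs in this paper may have parallel edges. For a real $r\ge2$, a circular nowhere-zero $r$-flow is an orientation together with edge values in $[1,r-1]$ that are conserved at every vertex. The circular flow number $\Phi_c(G)$ is the infimum of the numbers $r$ for which $G$ has such a flow, and it is attained when $G$ is bridgeless~\cite{GTZ}. We write $\partial(X)$ for the set of edges with exactly one end in $X$. A $(2t+1)$-regular graph is \emph{class~1} if it has a proper $(2t+1)$-edge-coloring, and it is a \emph{$(2t+1)$-graph} if $|\partial(X)|\ge2t+1$ whenever $|X|$ is odd. The first property implies the second.

A cubic class~1 graph has circular flow number at most $4$. Steffen~\cite{Steffen} proposed two extensions of this fact: that $\Phi_c(G)\le2+\frac2t$ for every $(2t+1)$-regular class~1 graph, and that for $t\ge2$ the same holds for every $(2t+1)$-graph. For $t=2$ the second conjecture is equivalent to Tutte's $3$-flow Conjecture. For $t=2p$ it implies Jaeger's conjecture~\cite{Jaeger84} that $4p$-edge-connected graphs have circular $(2+\frac1p)$-flows.

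Han, Li, Wu and Zhang~\cite{HLWZ} disproved Jaeger's conjecture for $p\ge3$, and for $p\ge5$ they found $(4p+1)$-edge-connected counterexamples. Mattiolo and Steffen~\cite{MS} deduced that the class~1 conjecture is false for infinitely many even $t$. Li, Li and Wang~\cite{LLW} then constructed $2t$-edge-connected class~1 counterexamples for $t\in\{6,8,10\}$ and $t\ge12$. To our knowledge, the values $t=2,3,4,5,7,9,11$ have remained open for both conjectures. In the positive direction, Jafari~\cite{Jafari} recently proved that $(2t+2)$-edge-connectivity guarantees a circular $(2+\frac2t)$-flow. As Naserasr~\cite{Naserasr} points out, the examples of~\cite{HLWZ} make this sharp for even $t\ge10$.

We disprove both of Steffen's conjectures for all $t\ge3$ with $t\ne4$. We also show that Jafari's bound is sharp for $t=5$ and every $t\ge7$, even among regular class~1 graphs. We do not settle $t=2$ or $t=4$, and for $t=3$ and $t=6$ our examples are only $2t$-edge-connected.

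The method is the one that Goedgebeur, Mattiolo and Mazzuoccolo~\cite{GMM} use for cubic graphs, and which goes back to Jaeger's balanced valuations~\cite{Jaeger76}. A flow splits the vertices into two color classes, and the flow number is bounded by comparing the boundary of a well-chosen set with its color imbalance. Our well-chosen sets are the color classes of a clique. Arranging cliques with extra odd cycles around an odd wheel is an idea of~\cite{HLWZ}, and for even $t$ our first family is close to theirs. The new ingredients are a real-valued analysis that does not depend on the parity of $t$, a uniform edge-coloring, and a way of routing the spokes of the wheel through the cliques, which removes the cuts of size $2t$.

Section~\ref{sec:bis} collects the properties of bisections that we need. The two families are defined in Section~\ref{sec:fam}, where their flow numbers are bounded. Section~\ref{sec:col} deals with their colorings and connectivity. The main results are stated in Section~\ref{sec:main}, and Section~\ref{sec:open} lists what is left open.

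\section{Bisections of Large Cliques}\label{sec:bis}

From now on $t\ge3$, and $G$ is a loopless $(2t+1)$-regular graph.

\begin{definition}
Let $m>0$. An \textbf{$m$-current} in $G$ sends along each edge a real amount of absolute value at most $1$, in such a way that the net outflow of every vertex is $m$ or $-m$. Sending $x$ in one direction is the same as sending $-x$ in the other. Vertices of net outflow $m$ are \textbf{black}, and the others are \textbf{white}.
\end{definition}

The net outflows add up to zero, so the two colors form a bisection of $G$. Negating an $m$-current gives an $m$-current with the colors exchanged.

\begin{lemma}\label{lem:current}
If $G$ has a circular nowhere-zero $r$-flow with $r<2+\frac2{t-1}$, then $G$ has an $m$-current with $m=\frac r{r-2}>t$.
\end{lemma}

\begin{proof}
The degrees are odd, so $r>2$. Let $f$ be the flow, and send $\frac{r/2-f(e)}{r/2-1}\in[-1,1]$ along each oriented edge $e$. As $f$ is conserved, a vertex with outdegree $d^+$ and indegree $d^-$ has net outflow $m(d^+-d^-)$. This is an odd multiple of $m$, and its absolute value is at most $2t+1<3m$. Hence it is $\pm m$.
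\end{proof}

A \textbf{block} is a set $K$ of $2t$ vertices that induces a complete graph together with some further edges, called \textbf{extra} edges. For $X\subseteq K$, let $c(X)$ be the number of extra edges between $X$ and $K\setminus X$. Given a current, let $\iota(X)$ be the net amount that enters $X$ through edges of $\partial(K)$.

\begin{lemma}\label{lem:block}
Let $K$ be a block in a graph with an $m$-current. Then $\iota(K)$ is an integer multiple of $2m$. If $\iota(K)=0$, then the set $W$ of white vertices of $K$ satisfies
\[ tm\le t^2+c(W)+\iota(W). \]
\end{lemma}

\begin{proof}
Adding the net inflows of the vertices of $K$ gives
\[ \iota(K)=m\bigl(|W|-(2t-|W|)\bigr)=2m(|W|-t). \]
If this is zero, then $|W|=t$, and $W$ has net inflow $tm$. Of this, $\iota(W)$ arrives from outside $K$. The rest arrives through the $t^2+c(W)$ edges between $W$ and $K\setminus W$.
\end{proof}

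We bound $c(W)$ by the observation that every cut misses an edge of each odd cycle. Thus a cut in a $2$-regular graph with $k$ vertices and $\omega$ odd cycles has at most $k-\omega$ edges. A simple $2$-regular graph on $k$ vertices with $\omega\ge1$ exists exactly when $k\ge3$ and $k\ne4$.

\begin{lemma}\label{lem:odd}
Let $n$ be odd and let $(v_j)_{j\in\Z_n}$ be real numbers. There is an index $j$ with $v_jv_{j+1}\ge0$, and for this index $|v_{j+1}-v_j|\le\max\{|v_j|,|v_{j+1}|\}$.
\end{lemma}

\begin{proof}
Signs cannot alternate strictly around an odd cycle.
\end{proof}

\section{Two Families with Large Circular Flow Number}\label{sec:fam}

Put $n=2t+1$; all indices are taken in $\Z_n$. Both families consist of disjoint blocks $K_j$, vertices $z_j$, and one further vertex $h$. Each has $(2t+1)^2+1$ vertices.

\subsection{Spokes attached between the blocks}

\begin{definition}
Let $t\ge3$, $t\ne4$, and let $F$ be a simple $2$-regular graph on $t$ vertices with $\omega\ge1$ odd cycles. In the graph $G_t$, the block $K_j$ is the disjoint union of two $t$-sets $P_j$ and $U_j$, and its extra edges form a copy of $F$ on $U_j$. The vertex $z_j$ is joined to $h$ and to every vertex of $P_j\cup P_{j+1}$.
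\end{definition}

Every vertex of $G_t$ has degree $2t+1$.

\begin{theorem}\label{thm:G}
$\displaystyle \Phi_c(G_t)\ge2+\frac{2(t+1)}{t^2+t-\omega}>2+\frac2t$.
\end{theorem}

\begin{proof}
Consider a circular nowhere-zero $r$-flow. The claimed bound is less than $2+\frac2{t-1}$, so we may assume that $r$ is too. Take the $m$-current of Lemma~\ref{lem:current}.

Since $|\partial(K_j)|=2t<2m$, Lemma~\ref{lem:block} gives $\iota(K_j)=0$. For $p\in P_j$, let $a_p$ be the amount sent from $z_{j-1}$ to $p$, and $b_p$ the amount sent from $p$ to $z_j$. We may then define
\[ v_j=\sum_{p\in P_j}a_p=\sum_{p\in P_j}b_p. \]
The difference $a_p-b_p$ is at most each of the nonnegative numbers $1-b_p$ and $1+a_p$. Summed over $P_j$, these numbers give $t-v_j$ and $t+v_j$ respectively. So the white set $W$ of $K_j$ has $\iota(W)\le t-|v_j|$. As $c(W)\le t-\omega$, Lemma~\ref{lem:block} yields
\begin{equation}\label{eq:cap}
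|v_j|\le t^2+2t-\omega-tm\qquad\text{for every }j.
\end{equation}

The net outflow of $z_j$ is $\pm m$, and the edge $z_jh$ accounts for at most $1$ of it. Hence $|v_{j+1}-v_j|\ge m-1$ for every $j$. By Lemma~\ref{lem:odd}, some $|v_j|$ is at least $m-1$. With~\eqref{eq:cap} this gives $(t+1)m\le(t+1)^2-\omega$, that is,
\[ m-1\le\frac{t^2+t-\omega}{t+1}. \]
The theorem follows because $r=2+\frac2{m-1}$.
\end{proof}

\subsection{Spokes routed through the blocks}

Each block of $G_t$ is cut off by $2t$ edges. We remove these cuts by letting the spoke pass through the block. This creates a new difficulty. A block now has $2t+2$ boundary edges, which is just enough for $\iota(K_j)$ to be nonzero when $m=t+1$. We show that this possibility forces a pattern of period two, which cannot close up around an odd wheel.

\begin{definition}
Let $t=5$ or $t\ge7$, and let $F$ be a simple $2$-regular graph on $t-2$ vertices that has an odd cycle. In the graph $H_t$, the block $K_j$ is the disjoint union of a $t$-set $P_j$, a $(t-2)$-set $U_j$ and two vertices $u_j,u'_j$. Its extra edges are a copy of $F$ on $U_j$ and one edge $u_ju'_j$. The vertex $z_j$ is joined to $u'_j$ and to every vertex of $P_j\cup P_{j+1}$. The vertex $h$ is joined to every $u_j$.
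\end{definition}

Again every vertex has degree $2t+1$.

\begin{theorem}\label{thm:H}
$\displaystyle\Phi_c(H_t)>2+\frac2t$.
\end{theorem}

\begin{proof}
Otherwise Lemma~\ref{lem:current} provides an $m$-current with $m=t+1$. Let $v_j$ be the total amount sent from $z_{j-1}$ to $P_j$, let $s_j$ be the amount sent from $h$ to $u_j$, and let $\beta_j$ be the total amount sent from $K_j$ to $z_j$. Then $|v_j|\le t$, $|s_j|\le1$ and $|\beta_j|\le t+1$. Lemma~\ref{lem:block} and the condition at $z_j$ give
\begin{equation}\label{eq:two}
\iota(K_j)=v_j+s_j-\beta_j\in\{0,\pm2m\},\qquad v_{j+1}-\beta_j=\pm m.
\end{equation}
So $v_{j+1}-v_j-s_j$ is an odd multiple of $m$, and therefore
\begin{equation}\label{eq:step}
|v_{j+1}-v_j|\ge t\qquad\text{for every }j.
\end{equation}

\medskip\noindent\textbf{Claim.} \emph{If $|v_j|=t$, then $v_{j+1}=0$.}
\medskip

By negating the current we may assume $v_j=t$, so that $z_{j-1}$ sends $1$ to every vertex of $P_j$. Suppose first that $\iota(K_j)=0$. Let $b_p$ be the amount sent from $p\in P_j$ to $z_j$, let $b'$ be the amount sent from $u'_j$ to $z_j$, and put $\sigma=\sum_{p\in P_j}(1-b_p)$. Then $\beta_j=t-\sigma+b'$, and $\iota(K_j)=0$ becomes
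\[ \sigma=b'-s_j. \]
Let $W$ be the white set of $K_j$. Since each $1-b_p$ is nonnegative, $\iota(W\cap P_j)\le\sigma$. We bound the joint contribution of $P_j$, $u_j$, $u'_j$ and the extra edge $u_ju'_j$ to $c(W)+\iota(W)$:
\begin{center}
\begin{tabular}{ll}
\toprule
$W\cap\{u_j,u'_j\}$ & upper bound for the contribution\\
\midrule
$\emptyset$ & $\sigma=b'-s_j$\\
$\{u_j\}$ & $\sigma+s_j+1=b'+1$\\
$\{u'_j\}$ & $\sigma-b'+1=1-s_j$\\
$\{u_j,u'_j\}$ & $\sigma+s_j-b'=0$\\
\bottomrule
\end{tabular}
\end{center}
In each case the contribution is at most $2$. The copy of $F$ contributes at most $t-3$. Lemma~\ref{lem:block} now gives $t(t+1)\le t^2+t-1$, which is false.

Hence $\iota(K_j)=\pm2m$. Since $\iota(K_j)=t+s_j-\beta_j\ge-2$, we have $\iota(K_j)=2t+2$. This forces $s_j=1$ and $\beta_j=-m$. By~\eqref{eq:two}, $v_{j+1}$ is $0$ or $-2m$, and $|v_{j+1}|\le t$ excludes the second value. The claim is proved.

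\medskip
If $v_j=0$, then $|v_{j+1}|=t$ by~\eqref{eq:step}, and so $v_{j+2}=0$ by the claim. By Lemma~\ref{lem:odd}, there is an index $j$ with $v_jv_{j+1}\ge0$. These two numbers lie in $[-t,t]$ and differ by at least $t$, so one of them is $0$. As $n$ is odd, repeatedly adding $2$ to its index shows that every $v_j$ is $0$. This contradicts~\eqref{eq:step}.
\end{proof}

\section{Edge-Colorings and Connectivity}\label{sec:col}

The next lemma colors a single block, with its boundary edges joined up in pairs.

\begin{lemma}\label{lem:color}
Let $P$ and $Q$ be disjoint $t$-sets, let $C$ be a cycle with vertex set $P$, and let $D$ be a loopless $2$-regular graph with vertex set $Q$, possibly with cycles of length $2$. Let $L$ be obtained from the complete graph on $P\cup Q$ by adding the edges of $C$ and $D$ as new edges. Then $L$ has a proper $(2t+1)$-edge-coloring such that
\begin{itemize}
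\item the edges of $C$ have distinct colors;
\item each cycle of length $2$ in $D$ has an edge whose color does not appear on $C$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $C=p_0p_1\dots p_{t-1}p_0$. Label $Q$ as $q_0,\dots,q_{t-1}$ so that each cycle of $D$ has the form $q_aq_{a+1}\dots q_bq_a$ with $a<b$. Identify $P\cup Q$ with $\Z_{2t-1}\cup\{\infty\}$ by setting $p_i=i$, $q_0=\infty$, and $q_i=-i$ for $i\ge1$.

Color the complete graph in the standard way: the edge $xy$ gets $x+y$, and the edge $x\infty$ gets $2x$. Color $0$ forms the matching $M=\{p_iq_i: 0\le i<t\}$. The edges $p_ip_{i+1}$ with $0\le i\le t-2$ get the distinct nonzero colors $1,3,\dots,2t-3$.

The cubic graph $M\cup C\cup D$ is hamiltonian. Indeed, for each cycle $q_a\dots q_bq_a$ of $D$ take the path
\[ p_a\,q_a\,q_b\,q_{b-1}\dots q_{a+1}\,p_{a+1}\dots p_b, \]
and link these paths cyclically by edges of $C$. Thus $M\cup C\cup D$ has a proper coloring with three new colors. Using it in place of color $0$, we obtain a proper $(2t+1)$-edge-coloring of $L$.

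Finally, for $0\le i\le t-2$, exchange the colors of the two parallel edges joining $p_i$ and $p_{i+1}$. The coloring stays proper. Now $C$ carries the colors $1,3,\dots,2t-3$ and exactly one new color. A cycle of length $2$ in $D$ carries two new colors, so one of them is missing from $C$.
\end{proof}

\begin{theorem}\label{thm:class}
The graphs $G_t$ and $H_t$ are class~1.
\end{theorem}

\begin{proof}
We use $\Z_n$ as the set of colors. Put
\[ S_j=\{jt,jt+1,\dots,jt+t-1\},\qquad c_j=jt-1. \]
The sets $S_j$, $S_{j+1}$ and $\{c_j\}$ partition $\Z_n$. The colors $c_j$ are distinct because $\gcd(t,n)=1$.

For $G_t$, apply Lemma~\ref{lem:color} to $K_j$ with $P=P_j$, $Q=U_j$ and $D=F$. Rename the colors so that $C$ carries $S_j$. Orient $C$ cyclically, and replace each of its edges $pp'$ by the edges $pz_{j-1}$ and $p'z_j$, both in the color of $pp'$. Give $z_jh$ the color $c_j$. The coloring remains proper at the vertices of $K_j$. The vertex $z_j$ sees $S_j$, $S_{j+1}$ and $c_j$, and $h$ sees each $c_j$ once.

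For $H_t$, take $P=P_j$ and $Q=U_j\cup\{u_j,u'_j\}$, and let $D$ consist of $F$ and two parallel edges $u_ju'_j$. By Lemma~\ref{lem:color}, the colors can be renamed so that $C$ carries $S_j$ and one of these two edges has color $c_j$. Replace that edge by $u_jh$ and $u'_jz_j$, both in color $c_j$, and treat $C$ as before. The same check shows that the coloring is proper.
\end{proof}

\begin{theorem}\label{thm:conn}
The graph $G_t$ is $2t$-edge-connected, and $H_t$ is $(2t+1)$-edge-connected.
\end{theorem}

\begin{proof}
In either graph, consider a minimum edge-cut, and suppose that it has at most $2t$ edges. Each side then has at least two vertices. No vertex has more than half of its edges in the cut, since otherwise moving it to the other side would give a smaller cut. In particular, no block has exactly one vertex on some side. A block with at least two vertices on each side would contribute at least $2(2t-2)>2t$ edges. So every block lies on one side.

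Consider the cyclic sequence $K_1,z_1,K_2,z_2,\dots,K_n,z_n$. Its terms are not all on the same side, because the other side would then be $\{h\}$. So the cut separates at least two pairs of consecutive terms. Each such pair is joined by at least $t$ edges. Hence the cut has exactly $2t$ edges, which proves the statement for $G_t$.

In $H_t$, there are $t+1$ edges between $K_j$ and $z_j$. The cut must therefore consist precisely of the edges from $z_{i-1}$ to $K_i$ and from $z_{j-1}$ to $K_j$, for some $i\ne j$. But then $K_i$ and $K_j$ are on different sides, and one of $hu_i$, $hu_j$ also lies in the cut. This is a contradiction.
\end{proof}

Parallel edges can be removed by a vertex expansion due to Meredith~\cite{Meredith}. Put $d=2t+1$. To \textbf{expand} a vertex, replace it by a copy of $K_{d,d-1}$, and attach its $d$ edges to the $d$ vertices of degree $d-1$, one to each.

\begin{lemma}\label{lem:exp}
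Let $G$ be $d$-regular, class~1 and $k$-edge-connected, where $2\le k\le d$. A graph $G'$ obtained by expanding a vertex has the same three properties, and $\Phi_c(G')\ge\Phi_c(G)$.
\end{lemma}

\begin{proof}
Let $Y$ be the set of new vertices. Contracting $Y$ gives $G$, so flows of $G'$ restrict to flows of $G$. Contracting the complement of $Y$ gives $K_{d,d}$, which is class~1 and $d$-edge-connected. Colorings of $G$ and $K_{d,d}$ agree on $\partial(Y)$ after renaming colors, so $G'$ is class~1.

Let $X$ be a nonempty proper subset of $V(G')$. Replacing $X$ by its complement if necessary, assume that it meets $Y$. Then $|\partial(X\cap Y)|\ge d=|\partial(Y)|$, and submodularity gives $|\partial(X)|\ge|\partial(X\cup Y)|$. If $X\cup Y\ne V(G')$, the latter is a cut of $G$ and has at least $k$ edges. Otherwise the complement of $X$ lies in $Y$, and $|\partial(X)|\ge d$.
\end{proof}

\section{Steffen's Conjectures and Sharp Thresholds}\label{sec:main}

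\begin{theorem}\label{thm:main}
For every $t\ge3$ with $t\ne4$, there are infinitely many simple $2t$-edge-connected $(2t+1)$-regular class~1 graphs with circular flow number greater than $2+\frac2t$. If $t=5$ or $t\ge7$, they can be chosen $(2t+1)$-edge-connected.
\end{theorem}

\begin{proof}
By Theorems~\ref{thm:G}, \ref{thm:H}, \ref{thm:class} and~\ref{thm:conn}, the graphs $G_t$ and $H_t$ have all the required properties except simplicity. Expanding each of their vertices once gives simple graphs, and further expansions give infinitely many. Lemma~\ref{lem:exp} shows that the other properties are preserved.
\end{proof}

\begin{corollary}
Both of Steffen's conjectures are false for every $t\ge3$ with $t\ne4$.
\end{corollary}

To see how much room is left, we use the following upper bound. It is the unsigned case of \cite[Theorem~1]{Naserasr}, which builds on~\cite{Jafari}.

\begin{theorem}[Jafari~\cite{Jafari}, Naserasr~\cite{Naserasr}]\label{thm:upper}
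Let $q\ge3$ be an integer. If every edge-cut of odd size in a graph $G$ has at least $q$ edges, then $\Phi_c(G)<\frac{2q}{q-2}$.
\end{theorem}

Table~\ref{tab} compares Theorems~\ref{thm:G} and~\ref{thm:upper} in the five cases that are new.

\begin{table}[htb]
\centering
\begin{tabular}{rrrccc}
\toprule
$t$ & Order of $G_t$ & $\omega$ & Conjectured & Lower bound & Upper bound for\\
 & & & bound & for $\Phi_c(G_t)$ & $(2t+1)$-graphs\\
\midrule
3 & 50 & 1 & $8/3$ & $30/11$ & $14/5$\\
5 & 122 & 1 & $12/5$ & $70/29$ & $22/9$\\
7 & 226 & 1 & $16/7$ & $126/55$ & $30/13$\\
9 & 362 & 3 & $20/9$ & $194/87$ & $38/17$\\
11 & 530 & 3 & $24/11$ & $94/43$ & $46/21$\\
\bottomrule
\end{tabular}
\caption{Counterexamples for the previously open odd values of $t$.}\label{tab}
\end{table}

\begin{corollary}\label{cor:thr}
Let $t=5$ or $t\ge7$. The least integer $k$ such that every $k$-edge-connected graph has a circular nowhere-zero $(2+\frac2t)$-flow is $2t+2$.
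\end{corollary}

\begin{proof}
Theorem~\ref{thm:upper} with $q=2t+2$ shows that this connectivity suffices, and $H_t$ shows that $2t+1$ does not.
\end{proof}

For $t=8$ this gives the case $p=4$ of the threshold problem for Jaeger's conjecture, which is not covered by~\cite{HLWZ}. The graph $H_8$ is $17$-edge-connected, has $290$ vertices, and has no circular $\frac94$-flow.

\section{Open Problems}\label{sec:open}

\begin{itemize}
\item Our constructions give no counterexample for $t=2$ or $t=4$. They need an odd cycle in a loopless $2$-regular graph on $t$ vertices, and there is none for these two values. For $(2t+1)$-graphs, the case $t=2$ is Tutte's $3$-flow Conjecture, and the case $t=4$ contains Jaeger's conjecture for $p=2$.

\item For $t=3$ and $t=6$, Theorems~\ref{thm:main} and~\ref{thm:upper} place the threshold of Corollary~\ref{cor:thr} in $\{2t+1,2t+2\}$.

\begin{problem}
Is there a $7$-edge-connected graph with no circular $\frac83$-flow? Is there a $13$-edge-connected graph with no circular $\frac73$-flow?
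\end{problem}

\item It would be interesting to know the correct replacement for Steffen's bound, even in the smallest case.

\begin{problem}
Determine the supremum of $\Phi_c(G)$ over all $7$-regular class~1 graphs. It lies between $\frac{30}{11}$ and $\frac{14}5$.
\end{problem}
\end{itemize}

\end{document}
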